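\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\js}{\langle s\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\allowdisplaybreaks

\begin{document}
\title{\bf Global classical solutions to the 3D compressible non-resistive magnetohydrodynamic equations with large energy and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct global classical solutions to the Cauchy problem in $\R^3$ for the isentropic compressible viscous magnetohydrodynamic equations with zero resistivity and vacuum, for $1<\gamma<\frac43$. No background magnetic field and no symmetry are assumed. The initial density is small and has an arbitrary compactly supported profile, and the initial energy may be arbitrarily large. The initial magnetic pressure is small compared with the gas pressure, and the field is compactly supported in an open subset of the gas region which has full measure in it. For radial density profiles this subset is the whole gas region. We also obtain the exact decay rate of the magnetic field in every Lebesgue space, and we show that the rescaled field converges to a diffeomorphic image of the initial one.
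\end{abstract}

\tableofcontents

\section{Introduction}

A viscous, isentropic and perfectly conducting gas in $\R^3$ is described by the magnetohydrodynamic (MHD) system
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\[1mm]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=(\nabla\times H)\times H+\mu\Delta u+(\mu+\lambda)\nabla\dv u,\\[1mm]
H_t-\nabla\times(u\times H)=0,\qquad \dv H=0 .
\end{array}\right.
\end{equation}
We prescribe the initial and far-field conditions
\begin{equation}\label{data}
(\rho,u,H)|_{t=0}=(\rho_0,u_0,H_0),\qquad (\rho,u,H)\to(0,0,0)\ \text{ as }|x|\to\infty .
\end{equation}
The unknowns are the density $\rho\ge0$, the velocity $u$ and the magnetic field $H$. The pressure and the constant viscosities satisfy
\begin{equation}\label{coef}
P=\rho^\gamma,\quad \gamma>1,\qquad \mu>0,\quad 2\mu+3\lambda\ge0 .
\end{equation}

If a resistive term $\nu\Delta H$ with $\nu>0$ is added to the induction equation, global classical solutions with vacuum are known. Building on the work of Hoff \cite{Hoff} and Huang--Li--Xin \cite{HLX} on the Navier--Stokes equations, Li--Xu--Zhang \cite{LXZ} obtained them for small initial energy $E_0$. Hong--Hou--Peng--Zhu \cite{HHPZ} allowed $E_0$ to be large when $\gamma$ is close to $1$ and $\|H_0\|_{L^2}$ is small. Both proofs depend on parabolic estimates for $H$.

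Much less is known for $\nu=0$. Local solutions with vacuum were constructed by Fan--Yu \cite{FY} and Zhu \cite{Zhu}. The global theory of regular solutions has followed two lines. The first stays away from vacuum and draws dissipation from a nonzero background field. We refer to Wu--Wu \cite{WW} for the plane, Tan--Wang \cite{TW} for a slab, and Wu--Zhai \cite{WZ} and Qiao--Sun--Wu--Xu \cite{QSWX} for the three-dimensional torus. The second line lowers the dimension. Large solutions depending on one space variable were obtained by Jiang--Zhang \cite{JZ} and Li--Li \cite{LL}. Very recently, Li--L\"u--Yuan \cite{LLY} proved global well-posedness with vacuum for a special $2\frac12$-dimensional system.

In the opposite direction, Huang--Xin--Yan \cite{HXY} showed that two-dimensional radial solutions blow up when an interior vacuum region carries magnetic field; see also Gu--Huang \cite{GH}. This suggests that a global result with vacuum has to relate the position of the field to that of the gas. Global existence for \eqref{mhd} in $\R^3$ is listed as open in \cite{QWXZ}, even for small data. In the presence of vacuum, we know of no earlier global strong or classical solution of \eqref{mhd}--\eqref{coef} with $H\not\equiv0$. The purpose of this paper is to construct such solutions for $1<\gamma<\frac43$.

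The following conventions are needed to state the results.

\medskip\noindent\textbf{Notations.}

(i) $\int f=\int_{\R^3}f\,dx$ and $\|f\|_r=\|f\|_{L^r(\R^3)}$. The open ball with center $x$ and radius $R$ is $B(x,R)$, and $B_R=B(0,R)$. We set $D^{k,r}=\{f\in L^1_{loc}:\nabla^kf\in L^r\}$, $D^k=D^{k,2}$ and $D_0^1=D^1\cap L^6$.

(ii) $\dot f=f_t+u\cdot\nabla f$, $(\nabla u)_{ij}=\partial_ju_i$, and $(\dv\mathbb G)_i=\partial_j\mathbb G_{ij}$.

(iii) $\displaystyle \cN f(x)=\nabla\Delta^{-1}f(x)=\frac1{4\pi}\int\frac{x-y}{|x-y|^3}f(y)\,dy$.

(iv) A \emph{profile} is a compactly supported function $\varrho\in W^{1,4}$ with $\varrho\ge0$ and $\varrho\not\equiv0$. We write $\Omega=\{\varrho>0\}$. By Lemma \ref{Lref} below, the scalar problem
\begin{equation}\label{limit}
\partial_t\rho_*+\dv(\rho_*u_*)=0,\qquad u_*=\cN(\rho_*^\gamma),\qquad \rho_*|_{t=0}=\varrho
\end{equation}
has a unique global solution, and for its flow $X_*$ the limit
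\[
Y_\infty(y)=\lim_{t\to\infty}(1+\gamma t)^{-\frac1{3\gamma}}X_*(y,t)
\]
exists locally uniformly. We define
\begin{equation}\label{defG}
\cG(\varrho)=\{y\in\Omega:\ Y_\infty(y)\notin Y_\infty(\partial\Omega)\}.
\end{equation}
Theorem \ref{T2} shows that this is always an open subset of full measure in $\Omega$.

\medskip
Our main result reads as follows.

\begin{thm}\label{T1}
Let $1<\gamma<\frac43$, let $\varrho$ be any profile, with $\supp\varrho\subset B_{R_0}$, and let $K\subset\cG(\varrho)$ be compact. There are constants $\eta_0,C>0$, depending only on $\mu,\lambda,\gamma,\varrho,K,R_0$, with the following property. Suppose that
\begin{equation}\label{reg0}
\rho_0\ge0,\quad(\rho_0,\rho_0^\gamma,H_0)\in H^2\cap W^{2,4},\quad u_0\in D^1_0\cap D^2,\quad\dv H_0=0,
\end{equation}
that for some $g\in L^2$
\begin{equation}\label{comp}
-\mu\Delta u_0-(\mu+\lambda)\nabla\dv u_0+\nabla\rho_0^\gamma-(\nabla\times H_0)\times H_0=\rho_0^{1/2}g,
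\end{equation}
that $\supp\rho_0\subset B_{R_0}$ and $\supp H_0\subset K$, and that for some $\varepsilon>0$
\begin{equation}\label{small}
\varepsilon^{1+\gamma}+\|\varepsilon^{-1}\rho_0-\varrho\|_{W^{1,4}}+\varepsilon\|\nabla u_0\|_2+\varepsilon^{-\gamma}\|H_0\|_{W^{1,4}}^2\le\eta_0 .
\end{equation}
Then \eqref{mhd}--\eqref{coef} has a unique global classical solution, in the class described in Lemma \ref{Lloc}. With
\[
\ell(t)=\Big(1+\frac{\gamma\varepsilon^\gamma t}{2\mu+\lambda}\Big)^{\frac1{3\gamma}},
\]
it satisfies, for all $t\ge0$ and $1\le r\le\infty$,
\begin{gather}
0\le\rho\le C\varepsilon\ell^{-3},\qquad \supp\rho(t)\subset B_{C\ell},\qquad |H|^2\le C\eta_0\,\ell^{3\gamma-4}P,\label{res1}\\
C^{-1}\ell^{-2+\frac3r}\|H_0\|_r\le\|H(t)\|_r\le C\ell^{-2+\frac3r}\|H_0\|_r .\label{res2}
\end{gather}
Moreover, $\ell^2H(\ell\,\cdot,t)$ converges uniformly on $\R^3$ to a field $H_\infty$ as $t\to\infty$. There is a $C^1$ diffeomorphism $\Phi$ from a neighborhood of $K$ onto its image such that
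\begin{equation}\label{res3}
\supp H_\infty\subset\Phi(K),\qquad H_\infty\circ\Phi=\frac{(\nabla\Phi)H_0}{\det\nabla\Phi}.
\end{equation}
\end{thm}

The second theorem describes where the magnetic field may be placed.

\begin{thm}\label{T2}
Let $1<\gamma<\frac43$ and let $\varrho$ be any profile.

{\rm(a)} The set $\cG(\varrho)$ is open, and $\Omega\setminus\cG(\varrho)$ has Lebesgue measure zero.

{\rm(b)} If $\varrho$ is radial, then $\cG(\varrho)=\Omega$.

{\rm(c)} Let $\chi$ be a radial profile with $\{\chi>0\}=B_1$, and let $\theta>0$. Then $B_{L/2}\subset\cG\big(\varrho+\theta\chi(\cdot/L)\big)$ for all sufficiently large $L$.
\end{thm}

\begin{rem}
The geometry of the field lines is unrestricted. By (b), every smooth compactly supported solenoidal field, multiplied by a small constant, occurs as $H_0$, and none of $\rho_0,u_0,H_0$ has to be symmetric. By (c), for any prescribed compact set $K$, every profile is a uniform limit of profiles to which Theorem \ref{T1} applies with this $K$.
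\end{rem}

\begin{rem}
The energy can be arbitrarily large. Let $\varrho$ be the square of a test function and $\rho_0=\varepsilon\varrho$. Fix a smooth field $g_0$ with $\varrho g_0\not\equiv0$ and a small $\theta>0$, and define $u_0$ by solving \eqref{comp} with right-hand side $\theta\varepsilon^{-1}\varrho g_0$. Then \eqref{small} holds for small $\varepsilon$ and $H_0$, while $\int\rho_0|u_0|^2$ is of order $\varepsilon^{-1}$.
\end{rem}

\begin{rem}
The exponent $\frac43$ is the exact limit of the behavior \eqref{res1}. The helicity $\mathcal H=\int H\cdot\nabla\times(-\Delta)^{-1}H$ is conserved. If $\gamma\ge\frac43$ and $|H|^2\le\vartheta(t)P$, the Hardy--Littlewood--Sobolev inequality gives
\[
|\mathcal H|\le C\|H\|_{3/2}^2\le C\vartheta(t)\|\rho_0\|_1^{4/3}\|\rho(t)\|_\infty^{\gamma-4/3}.
\]
So $\vartheta(t)$ cannot tend to zero when $\mathcal H\neq0$ and $\rho$ is bounded. The special role of $\gamma=\frac43$ for expanding plasmas is familiar in astrophysics; see Low \cite{Low}.
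\end{rem}

\begin{rem}
We make no claim about global existence for $\gamma\ge\frac43$, for fields that reach the vacuum, or near a constant state with positive density. We do not know whether the null set $\Omega\setminus\cG(\varrho)$ can be nonempty.
\end{rem}

Let us describe the proof. The starting point is the idea of \cite{HHPZ}. There the factor $\gamma-1$ enters through $\int P\le(\gamma-1)E_0$, so that Lebesgue norms of the density are small although the energy is not. This smallness is passed to the inertial term by inequalities such as $\|\rho\dot u\|_2\le C\|\rho\|_3\|\nabla\dot u\|_2$. We combine this device with Hoff's estimates for $\dot u$ to show that inertia is negligible on the whole half-line $t>0$. After a change of time scale, the gas therefore follows \eqref{limit}.

The missing resistivity is replaced by the expansion of the gas. Under \eqref{limit} the gas approaches a uniform ball of radius comparable to $\ell$. We prove this by adapting the argument that Bertozzi--Laurent--L\'eger \cite{BLL} gave for the aggregation equation, which is the case $\gamma=1$. In an isotropic expansion a frozen-in field decays like $\ell^{-2}$, and the magnetic stress $\ell^{-4}$ is integrable in time exactly when $\gamma<\frac43$. Expansion is a classical route to global existence for the Euler equations \cite{Grassin}, but there it is imposed through the initial velocity.

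The main difficulty is that the expansion is not isotropic near the vacuum. The shear there is as large as the dilation, and thin vacuum regions may be drawn deep into the gas. We show that almost every particle stays at a distance of order $\ell$ from the vacuum. To do so we integrate a maximal function along trajectories, as in Crippa--De Lellis \cite{CDL}, using the one-sided Lipschitz estimate exploited by Caravenna--Crippa \cite{CC}. The separation persists for the full system, uniformly in time. Interior estimates then show that the deviation from isotropy is integrable in time on the support of $H$.

Section 2 collects the local theory and some elementary estimates. Section 3 contains the a priori bounds that are uniform in time. Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5, respectively.

\section{Preliminaries}

We use the following local existence result, which is \cite[Theorem 1.1]{Zhu} with $q=4$. The dependence of the existence time is that of the a priori estimates in \cite[Section 3]{Zhu}. By a classical solution we mean a solution in the class of that theorem.

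\begin{lem}\label{Lloc}
Under \eqref{reg0} and \eqref{comp}, the problem \eqref{mhd}--\eqref{coef} has a unique classical solution on some interval $[0,T]$. For $0<\tau<T$ it satisfies
\[
\begin{array}{l}
(\rho,P,H)\in C([0,T];H^2\cap W^{2,4}),\qquad \rho^{1/2}u_t\in L^\infty(0,T;L^2),\\[1mm]
u\in C([0,T];D_0^1\cap D^2)\cap L^2(0,T;D^3)\cap L^\infty(\tau,T;D^3\cap D^{3,4}),\\[1mm]
u_t\in L^2(0,T;D_0^1)\cap L^\infty(\tau,T;D^1_0\cap D^2),\qquad u_{tt}\in L^2(\tau,T;D_0^1).
\end{array}
\]
The time $T$ depends only on the coefficients and on an upper bound for
$\|(\rho_0,\rho_0^\gamma,H_0)\|_{H^2\cap W^{2,4}}+\|\nabla u_0\|_{H^1}+\|g\|_2$.
\end{lem}

Next we normalize the problem. Keep $x$ unchanged and set
\[
t'=\frac{\varepsilon^\gamma t}{2\mu+\lambda},\qquad \rho=\varepsilon\rho',\qquad u=\frac{\varepsilon^\gamma u'}{2\mu+\lambda},\qquad H=\varepsilon^{\gamma/2}H'.
\]
After dropping the primes, \eqref{mhd} becomes
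\begin{equation}\label{sys}
\dot\rho=-\rho\dv u,\qquad \kappa\rho\dot u=\cL u+\dv\mathbb S,\qquad \dot H=(\nabla u)H-H\dv u,
\end{equation}
with $\dv H=0$. Here
\begin{gather*}
\kappa=\frac{\varepsilon^{1+\gamma}}{(2\mu+\lambda)^2},\qquad \bar\mu=\frac{\mu}{2\mu+\lambda}\in(0,1),\\
\cL=\bar\mu\Delta+(1-\bar\mu)\nabla\dv,\qquad \mathbb S=H\otimes H-\big(\tfrac12|H|^2+P\big)\mathbb I .
\end{gather*}
Condition \eqref{small} implies, with $\eta=C(\mu,\lambda)\eta_0$,
\begin{equation}\label{small2}
\kappa+\kappa\|\nabla u_0\|_2+\|\rho_0-\varrho\|_{W^{1,4}}+\|H_0\|_{W^{1,4}}^2\le\eta .
\end{equation}
From now on we work with \eqref{sys} and \eqref{small2}.

The next lemma lists standard consequences of the Calder\'on--Zygmund, Sobolev and H\"older inequalities, since the fundamental solution of $\cL$ is smooth away from the origin and homogeneous of degree $-1$. See \cite{GT,MB}.

\begin{lem}\label{Lell}
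If $z\in D^1_0$ and $\cL z=f+\dv\mathbb G$, then
\begin{equation}\label{ell1}
\|\nabla z\|_4\le C(\|f\|_{12/7}+\|\mathbb G\|_4).
\end{equation}
If $\mathbb G=0$, then $\|\nabla^{j+2}z\|_r\le C\|\nabla^jf\|_r$ for $j=0,1$ and $1<r<\infty$. If in addition $\supp f\subset B_R$, then
\begin{equation}\label{ell2}
R^{-1}\|z\|_\infty+\|\nabla z\|_\infty+R^{1/4}\|\nabla^2z\|_4+\|\cN f\|_\infty\le CR^{1/4}\|f\|_4 .
\end{equation}
Finally, $\|\nabla\cN f\|_r\le C\|f\|_r$ for $1<r<\infty$, and
\begin{gather}
\|\cN f\|_\infty\le C\|f\|_1^{1/3}\|f\|_\infty^{2/3},\label{ell3}\\
\|\nabla\cN f\|_\infty\le C\big(1+\|f\|_1+\|f\|_\infty\log(e+\|\nabla f\|_4)\big).\label{ell4}
\end{gather}
\end{lem}

We also need interior estimates for $\cN$.

\begin{lem}\label{Lpot}
Let $0<d<\frac14$, $0<\beta<1$ and $f\in L^1\cap L^\infty$. Put $B=B(\xi,2d)$ and $S=\|f\|_1+\|f\|_{L^\infty(B)}$. Then, with $C=C(d,\beta)$,
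\begin{align}
|\cN f(\xi)-\cN f(\zeta)|&\le CS|\xi-\zeta|\log\frac1{|\xi-\zeta|}\qquad\text{if }|\xi-\zeta|\le d,\label{pot1}\\
|\nabla\cN f(\xi)|&\le C\big(S+[f]_{C^\beta(B)}\big),\label{pot2}\\
\|\nabla^2\cN f\|_{L^4(B(\xi,d))}&\le C\big(S+\|\nabla f\|_{L^4(B)}\big).\label{pot3}
\end{align}
\end{lem}

\begin{proof}
Take $\psi\in C_c^\infty(B)$ with $\psi=1$ on $B(\xi,3d/2)$. On $B(\xi,d)$, the first two derivatives of $\cN((1-\psi)f)$ are bounded by $C\|f\|_1$. To $\cN(\psi f)$ we apply the usual log-Lipschitz, Schauder and Calder\'on--Zygmund estimates.
\end{proof}

The last lemma contains identities of the kind introduced by Hoff \cite{Hoff}. Without resistivity, the magnetic stress enters them in the same way as the pressure. Put $N=P+|H|^2$ and $\mathbb A\mathbb G=\bar\mu\mathbb G+(1-\bar\mu)(\operatorname{tr}\mathbb G)\mathbb I$, so that $\cL z=\dv(\mathbb A\nabla z)$.

\begin{lem}\label{Lhoff}
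For $t>0$, a classical solution of \eqref{sys} satisfies $|\dot{\mathbb S}|\le CN|\nabla u|$ and
\begin{equation}\label{ddu}
\kappa\rho\ddot u=\cL\dot u+\dv\mathbb F,
\end{equation}
where
\begin{equation}\label{Fbd}
|\mathbb F|\le C(|\nabla u|+N)^2,\qquad|\dot{\mathbb F}|\le C(|\nabla u|+N)|\nabla\dot u|+C(|\nabla u|+N)^3 .
\end{equation}
For $(z,\mathbb G)=(u,\mathbb S)$ and for $(z,\mathbb G)=(\dot u,\mathbb F)$,
\begin{align}
&\ddt\int\Big(\frac12\mathbb A\nabla z+\mathbb G\Big):\nabla z+\kappa\int\rho|\dot z|^2\nonumber\\
&\qquad\le C\int\Big(|\nabla u|\big(|\nabla z|+|\mathbb G|\big)+|\dot{\mathbb G}|\Big)|\nabla z| .\label{hoff}
\end{align}
\end{lem}

\begin{proof}
By \eqref{sys}, the material derivatives of $P$ and $H\otimes H$ are bilinear in $\nabla u$ and $(P,H\otimes H)$. We also have $(\nabla z)^{\displaystyle\cdot}=\nabla\dot z-\nabla z\nabla u$. Let $\mathbb T=\mathbb A\nabla u+\mathbb S$. Applying $\partial_t+\dv(u\,\cdot)$ to each component of $\kappa\rho\dot u=\dv\mathbb T$ gives \eqref{ddu} with
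\[
\mathbb F=\dot{\mathbb S}-\mathbb A(\nabla u\nabla u)+\mathbb T\dv u-\mathbb T(\nabla u)^{\top}.
\]
This expression is bilinear in $\nabla u$ and $(\nabla u,P,H\otimes H)$, which proves \eqref{Fbd}.

In both cases $\kappa\rho\dot z=\dv(\mathbb A\nabla z+\mathbb G)$, so
\[
\kappa\int\rho|\dot z|^2=-\int(\mathbb A\nabla z+\mathbb G):\nabla\dot z .
\]
The function $W=(\frac12\mathbb A\nabla z+\mathbb G):\nabla z$ satisfies
\[
\dot W=(\mathbb A\nabla z+\mathbb G):(\nabla\dot z-\nabla z\nabla u)+\dot{\mathbb G}:\nabla z .
\]
Since $\ddt\int W=\int(\dot W+W\dv u)$, we obtain \eqref{hoff}. These computations are justified by Lemma \ref{Lloc}, which gives $\dot u,\ddot u\in L^2(\tau,T;D_0^1)$.
\end{proof}

\section{Time-independent estimates}

Throughout this section $1<\gamma<\frac43$. We set
\[
\jt=1+\gamma t,\qquad \ell=\jt^{\frac1{3\gamma}},\qquad\alpha=\frac{4-3\gamma}{6\gamma},
\]
and note that
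\begin{equation}\label{alpha}
\frac{\ell'}{\ell}=\frac1{3\jt},\qquad\ell^{-4}=\jt^{-1-2\alpha},\qquad 0<\alpha<\frac1{4\gamma}.
\end{equation}
Let $w=u-\cN P$, so that $\dv w=\dv u-P$ is the effective viscous flux of the gas. Let $X(y,t)$ be the flow of $u$. We use the rescaled quantities
\begin{gather*}
Y=\ell^{-1}X,\qquad n(\xi,t)=\ell^3\rho(\ell\xi,t),\\
\tilde w(\xi,t)=\ell^{-1}w(\ell\xi,t),\qquad\tilde H(\xi,t)=\ell^2H(\ell\xi,t),
\end{gather*}
and we define
\begin{align*}
h(t)&=\|\tilde w\|_\infty+\|\nabla\tilde w\|_\infty+\|\nabla^2\tilde w\|_4
=\ell^{-1}\|w\|_\infty+\|\nabla w\|_\infty+\ell^{1/4}\|\nabla^2w\|_4,\\
k(t)&=\jt^{-1-\alpha}+h(t),\\
A_1(T)&=\int_0^T\jt^\alpha h(t)\,dt,\qquad A_2(T)=\sup_{0\le t\le T}\|\tilde H(t)\|_{W^{1,4}}^2 .
\end{align*}
Constants $C$ may depend on $\bar\mu,\gamma,\varrho,K,R_0$. They do not depend on $T,\kappa,\eta$ unless this is indicated. The main a priori estimate is the following.

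\begin{prop}\label{P}
There is $\eta_1>0$ with the following property. Let $(\rho,u,H)$ be a classical solution of \eqref{sys} on $[0,T]$ with $\supp\rho_0\subset B_{R_0}$ and $\supp H_0\subset K$. Assume that \eqref{small2} holds with $\eta\le\eta_1$. If
\[
A_1(T)\le2\eta^{1/2},
\]
then
\[
A_1(T)\le\eta^{1/2},\qquad A_2(T)\le C\eta .
\]
\end{prop}

\begin{proof}
The two bounds are Lemmas \ref{Lclose} and \ref{LH} below.
\end{proof}

The first three lemmas use only the continuity equation. Fix $\bar\rho,\underline m>0$. We call $(\rho,u)$ \emph{admissible} on $[0,T]$ if $\rho_t+\dv(\rho u)=0$ and
\begin{gather*}
0\le\rho\in C([0,T];L^4)\cap L^\infty(0,T;W^{1,4}),\qquad u\in C([0,T];L^\infty)\cap L^1(0,T;W^{1,\infty}),\\
\supp\rho_0\subset B_{R_0},\qquad\rho_0\le\bar\rho,\qquad m:=\int\rho_0\ge\underline m,\qquad A_1(T)\le1 .
\end{gather*}
For such pairs $\int_0^Tk\,dt\le C$. In these three lemmas the constants may also depend on $\bar\rho$ and $\underline m$. For small $\eta_1$, the solution in Proposition \ref{P} is admissible with $\bar\rho=\|\varrho\|_\infty+1$ and $\underline m=\frac12\int\varrho$.

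\begin{lem}\label{Lball}
Let $(\rho,u)$ be admissible, and put
\[
R(t)=\max_{|y|\le R_0}|Y(y,t)|,\qquad\varphi=n^\gamma-\mathbf 1_{B_{R(t)}},\qquad v=\jt^{-1}\cN\varphi+\tilde w .
\]
Then $\supp n(t)\subset\bar B_{R(t)}$ and
\begin{equation}\label{ball1}
R(t)+\|n\|_\infty+\|\varphi\|_\infty\le C,\qquad\|n-1\|_{L^1(B_{R(t)})}+\|\varphi\|_1\le C\jt^{-\alpha}.
\end{equation}
For $|y|\le R_0$ and $0\le s\le T$,
\begin{equation}\label{ball2}
\partial_tY(y,t)=v(Y(y,t),t),\qquad\int_s^T\|v\|_\infty\,dt\le C\js^{-\alpha/3}.
\end{equation}
If $\rho_0(y)>0$, then $Q(y,t)=1/P(X(y,t),t)$ satisfies
\begin{equation}\label{Qbd}
Q\ge C^{-1}\jt,\qquad|Q-\jt|\le C\big(\jt^{1-\alpha}+\rho_0(y)^{-\gamma}\big).
\end{equation}
\end{lem}

\begin{proof}
From $\dot P=-\gamma P^2-\gamma P\dv w$ we get
\begin{equation}\label{Qeq}
\partial_tQ=\gamma+\gamma Q\,(\dv\tilde w)(Y,t).
\end{equation}
Put $\omega(s,t)=\gamma\int_s^t(\dv\tilde w)(Y(y,\tau),\tau)\,d\tau$. Then $|\omega(s,t)|\le C\js^{-\alpha}$ and
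\[
Q(y,t)=e^{\omega(0,t)}\rho_0(y)^{-\gamma}+\gamma\int_0^te^{\omega(s,t)}ds .
\]
The last term is at least $t/C$, and it differs from $\jt$ by at most $C\jt^{1-\alpha}$. This proves \eqref{Qbd} and also $\jt-Q\le C\jt^{1-\alpha}$. Since $n^\gamma(Y,t)=\jt/Q$, it follows that
\[
n\le\bar n(t):=1+C\jt^{-\alpha}.
\]

By \eqref{alpha},
\begin{equation}\label{Yeq}
\partial_tY=\jt^{-1}\Big(\cN(n^\gamma)(Y)-\frac Y3\Big)+\tilde w(Y).
\end{equation}
Recall that $\cN\mathbf 1_{B_R}(\xi)=\xi/3$ on $\bar B_R$. If $|\zeta|<|\xi|=R$, then
\[
\xi\cdot(\xi-\zeta)\ge\frac12|\xi-\zeta|^2\ge\frac{|\xi-\zeta|^3}{4R}.
\]
Since $\supp n\subset\bar B_R$ and $\int n=m$, we obtain for $|\xi|=R=R(t)$
\begin{align*}
\frac\xi R\cdot\cN(n^\gamma)(\xi)&=\frac{\bar n^\gamma R}3-\frac1{4\pi R}\int_{B_R}\frac{\xi\cdot(\xi-\zeta)}{|\xi-\zeta|^3}\big(\bar n^\gamma-n^\gamma(\zeta)\big)d\zeta\\
&\le\frac{\bar n^\gamma R}4+\frac{\bar n^{\gamma-1}m}{16\pi R^2}.
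\end{align*}
The function $R$ is Lipschitz. At each time of differentiability, $R'=\partial_t|Y(y,t)|$ for any maximizing $y$. Hence $V=\frac43\pi R^3$ satisfies, almost everywhere,
\begin{align*}
V'&\le\frac1{\jt}\Big(\frac34\bar n^\gamma V+\frac14\bar n^{\gamma-1}m-V\Big)+4\pi R^2h\\
&\le-\frac{V-m}{4\jt}+Ck(1+V).
\end{align*}
Gronwall's inequality for $(V-m)_+$ gives $V\le C$. We then multiply by $\jt^{1/(4\gamma)}$ and use $\alpha<\frac1{4\gamma}$ to get
\[
\jt^{\frac1{4\gamma}}(V-m)\le C+C\int_0^t\js^{\frac1{4\gamma}}k(s)\,ds\le C\jt^{\frac1{4\gamma}-\alpha}.
\]
Consequently
\[
\int_{B_R}|n-1|\le\int_{B_R}\big((\bar n-n)+(\bar n-1)\big)=(2\bar n-1)V-m\le C\jt^{-\alpha}.
\]
As $|n^\gamma-1|\le C|n-1|$, this proves \eqref{ball1}. The equation in \eqref{ball2} is \eqref{Yeq} restricted to $\bar B_R$. By \eqref{ell3} we have $\|v\|_\infty\le C\jt^{-1-\alpha/3}+h$, which gives the bound in \eqref{ball2}.
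\end{proof}

\begin{lem}\label{Lref}
If $(\rho,u)$ is admissible on $[0,T]$ and $T\le T_1$, then
\begin{equation}\label{finite}
\sup_{0\le t\le T}\|\rho\|_{W^{1,4}}+\int_0^T\|\nabla u\|_\infty\,dt\le C(T_1,\|\nabla\rho_0\|_4).
\end{equation}
For every profile, \eqref{limit} has a unique global solution which is admissible on bounded time intervals. Its rescaled flow $Y_*=\ell^{-1}X_*$ converges locally uniformly to a continuous map $Y_\infty$ as $t\to\infty$.
\end{lem}

\begin{proof}
Since $\dv u=P+\dv w$ and $\rho\le C$, differentiating the continuity equation gives
\[
\ddt\|\nabla\rho\|_4\le C(1+\|\nabla u\|_\infty)\|\nabla\rho\|_4+Ch .
\]
By \eqref{ell4}, $\|\nabla u\|_\infty\le h+C\log(e+\|\nabla\rho\|_4)$. Gronwall's inequality for $\log(e+\|\nabla\rho\|_4)$ yields \eqref{finite}.

To solve \eqref{limit}, let $\rho^0=\varrho$ and $u^j=\cN((\rho^j)^\gamma)$. Let $\rho^{j+1}$ solve the continuity equation with velocity $u^j$ and datum $\varrho$. By Lemma \ref{Lell}, the norms $\|u^j\|_{W^{1,\infty}}+\|\nabla^2u^j\|_4$ are controlled by $\|\rho^j\|_{W^{1,4}}$ and the size of the support. Hence, on a time interval depending only on $\|\varrho\|_{W^{1,4}}$ and $R_0$, the $\rho^j$ are nonnegative, bounded in $W^{1,4}$ and supported in $B_{R_0+1}$. On this interval
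\[
\big\|\dv\big(\rho^j(u^j-u^{j-1})\big)\big\|_4\le C\|\rho^j-\rho^{j-1}\|_4 .
\]
So the iteration contracts in $C([0,T];L^4)$ for small $T$, and the same estimate gives uniqueness. The solution is admissible with $w=0$, and it is global by \eqref{ball1} and \eqref{finite}. The convergence of $Y_*$ follows from \eqref{ball2}, because $R_0$ may be taken as large as we please.
\end{proof}

\begin{lem}\label{Lstab}
For every $\theta>0$ there is $\delta>0$, depending only on $\theta,\gamma,\varrho,R_0,\bar\rho,\underline m$, such that every admissible pair with $A_1(T)+\|\rho_0-\varrho\|_4\le\delta$ satisfies
\[
|Y-Y_*|\le\theta\quad\text{on }\bar B_{R_0}\times[0,T].
\]
\end{lem}

\begin{proof}
By \eqref{ball2} there is $T_1$, independent of the pair, such that $Y(y,\cdot)$ and $Y_*(y,\cdot)$ each move by at most $\theta/3$ after time $T_1$. For $t\le\min\{T,T_1\}$ we use
\[
(\rho-\rho_*)_t+\dv\big((\rho-\rho_*)u\big)=-\dv\big(\rho_*(u-u_*)\big),
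\]
where $u-u_*=\cN(\rho^\gamma-\rho_*^\gamma)+w$. We have $\|\dv u\|_\infty\le C(1+h)$. By \eqref{ell2}, and by \eqref{finite} applied to $\rho_*$,
\[
\|u-u_*\|_\infty+\big\|\dv\big(\rho_*(u-u_*)\big)\big\|_4\le C(T_1)\big(\|\rho-\rho_*\|_4+h\big).
\]
Gronwall's inequality gives $\|\rho-\rho_*\|_4\le C(T_1)\delta$, and hence $\int_0^t\|u-u_*\|_\infty\le C(T_1)\delta$. Since $\nabla u_*\in L^1(0,T_1;L^\infty)$, it follows that $|X-X_*|\le C(T_1)\delta$. This is at most $\theta/3$ for small $\delta$.
\end{proof}

In the remaining lemmas the hypotheses of Proposition \ref{P} are in force, and $\eta_1$ is decreased when necessary. We fix open sets
\[
K\subset U_2\Subset U_1\Subset\cG(\varrho).
\]
The next lemma says that near the support of the field the flow differs from a pure dilation by an integrable amount.

\begin{lem}\label{Lint}
There are constants $d,\beta\in(0,1)$ such that, for $0\le t\le T$,
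\begin{gather}
|Y(a,t)-Y(b,t)|\ge\min\{d,|a-b|\}^{1/\beta}\qquad(a\in U_1,\ b\in\bar B_{R_0}),\label{int1}\\
|\nabla Y|+|(\nabla Y)^{-1}|\le C\qquad\text{on }U_2,\label{int2}\\
\|\nabla v\|_{L^\infty(Y(U_2,t))}+\|\nabla^2v\|_{L^4(Y(K,t))}\le Ck(t).\label{int3}
\end{gather}
\end{lem}

\begin{proof}
\emph{Step 1. Separation from the vacuum.} The map $Y_*$ is continuous on $\bar B_{R_0}\times[0,\infty]$. The function $|Y_*(a,t)-Y_*(b,t)|$ is positive on the compact set $\bar U_1\times\partial\Omega\times[0,\infty]$. For finite $t$ this is the injectivity of the flow, and for $t=\infty$ it is \eqref{defG}. By uniform continuity there are $d\in(0,\frac14)$ and an open set $U_0$, with $U_1\Subset U_0\Subset\Omega$, such that this function is at least $3d$ on $\bar U_1\times\partial U_0\times[0,\infty]$. One may take for $U_0$ the set of points of $\Omega$ whose distance from $\partial\Omega$ exceeds a small constant.

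Apply Lemma \ref{Lstab} with $\theta=d/2$. Since $Y(\cdot,t)$ is a homeomorphism of $\R^3$, we get
\begin{equation}\label{sep}
B(Y(a,t),2d)\subset Y(U_0,t)\qquad(a\in U_1).
\end{equation}
By \eqref{small2}, $\rho_0\ge C^{-1}$ on $U_0$. For $y\in U_0$ we have $\varphi(Y,t)=\jt/Q-1$. Therefore \eqref{Qbd} gives
\begin{equation}\label{phi0}
C^{-1}\jt\le Q\le C\jt\ \text{ on }U_0,\qquad\|\varphi\|_{L^\infty(Y(U_0,t))}\le C\jt^{-\alpha}.
\end{equation}

\emph{Step 2. H\"older bounds for the flow.} For $a\in U_1$ and $b\in\bar B_{R_0}\setminus\{a\}$, put
\[
r(t)=\min\{d,|Y(a,t)-Y(b,t)|\}.
\]
By \eqref{pot1}, \eqref{ball1}, \eqref{sep} and \eqref{phi0}, we have $|r'|\le Ck\,r\log(1/r)$. So the total variation of $\log\log(1/r)$ on $[0,T]$ is bounded by a constant. Hence there is a fixed $\beta\in(0,1)$ such that
\begin{equation}\label{rs}
r(s)\le r(t)^\beta\qquad\text{for all }s,t\in[0,T].
\end{equation}
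The case $s=0$ is \eqref{int1}. Applying \eqref{int1} with $b\in\partial U_1$ and with $b\in\partial U_2$, we find a fixed $d_1\in(0,d)$ such that
\begin{equation}\label{sep2}
\begin{aligned}
B(Y(a,t),2d_1)&\subset Y(U_1,t)\qquad(a\in U_2),\\
B(Y(a,t),2d_1)&\subset Y(U_2,t)\qquad(a\in K).
\end{aligned}
\end{equation}

\emph{Step 3. Lipschitz bounds.} Let $a,b\in U_1$ and $q(t)=Q(a,t)-Q(b,t)$. Morrey's inequality gives $\|\nabla\tilde w\|_{C^{1/4}}\le Ch$ and $|q(0)|\le Cr(0)^{1/4}$. By \eqref{Qeq} and \eqref{phi0},
\[
|q'|\le Ch|q|+C\jt h\,r^{1/4}.
\]
Using \eqref{rs} and $\int_0^t\js h\,ds\le\jt^{1-\alpha}$, we get $|q(t)|\le C\jt^{1-\alpha}r(t)^{\beta/4}$. In terms of $\varphi$, this reads
\[
[\varphi]_{C^{\beta/4}(Y(U_1,t))}\le C\jt^{-\alpha}.
\]
Now \eqref{pot2} and \eqref{sep2} yield $|\nabla v|\le Ck$ on $Y(U_2,t)$. Since $\partial_t\nabla Y=\nabla v(Y)\nabla Y$, \eqref{int2} follows.

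\emph{Step 4. Second derivatives.} Differentiating \eqref{Qeq} in $y$ and using \eqref{int2}, we obtain
\[
\ddt\|\nabla Q\|_{L^4(U_2)}\le Ch\|\nabla Q\|_{L^4(U_2)}+C\jt h .
\]
Thus $\|\nabla Q\|_{L^4(U_2)}\le C\jt^{1-\alpha}$. By \eqref{int2} and \eqref{phi0}, this implies
\[
\|\nabla\varphi\|_{L^4(Y(U_2,t))}\le C\jt^{-\alpha}.
\]
The set $Y(K,t)$ lies in a fixed ball. It is therefore covered by a bounded number of balls of radius $d_1$ centered at its own points. Applying \eqref{pot3} and \eqref{sep2} on each of them completes the proof of \eqref{int3}.
\end{proof}

\begin{lem}\label{LH}
We have $A_2(T)\le C\eta$. Moreover, $\rho$ and $H$ are supported in $B_{C\ell}$, and
\begin{equation}\label{Hbd}
N\le C\jt^{-1},\qquad\ell^{1/4}\|(\nabla\times H)\times H\|_4\le C\eta\jt^{-1-2\alpha}.
\end{equation}
\end{lem}

\begin{proof}
The support of $\tilde H(t)$ lies in $Y(K,t)$. Near this set, $\nabla u(\ell\xi,t)=\frac1{3\jt}\mathbb I+\nabla v(\xi,t)$. By \eqref{alpha}, the isotropic part cancels the time derivative of the factor $\ell^2$, and so
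\begin{equation}\label{Heq}
\tilde H_t+v\cdot\nabla\tilde H=(\nabla v)\tilde H-\tilde H\dv v .
\end{equation}
By \eqref{int3}, $\|\tilde H\|_\infty\le C\|H_0\|_\infty$ and
\[
\ddt\|\nabla\tilde H\|_4\le Ck\big(\|\nabla\tilde H\|_4+\|\tilde H\|_\infty\big).
\]
Hence $A_2(T)\le C\|H_0\|^2_{W^{1,4}}\le C\eta$. In the original variables this gives
\[
\|H\|_\infty^2+\ell^{1/4}\big\||H||\nabla H|\big\|_4\le C\eta\ell^{-4}.
\]
Together with \eqref{alpha} and \eqref{ball1}, this proves \eqref{Hbd}.
\end{proof}

We now estimate the inertial term. This is where the smallness of the density, measured by $\kappa$, takes the place of small energy.

\begin{lem}\label{Lin}
Let $I(t)=\int\rho|\dot u|^2$. Then $t^{5/4}I(t)\le C(\kappa)$ on $[0,T]$, and
\begin{equation}\label{inertia}
\kappa\int_0^T\jt^\alpha\ell^{1/4}\|\rho\dot u\|_4\,dt\le C\eta^{7/8}.
\end{equation}
\end{lem}

\begin{proof}
Put $D=\|\nabla\dot u\|_2^2$, $M=1+\|\nabla u_0\|_2^2$ and $\Theta=\kappa^{-1}M+\kappa^{-5/4}$. By \eqref{small2},
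\begin{equation}\label{Theta}
\kappa^2M\le\eta^2,\qquad\kappa^3\Theta\le2\eta^{7/4}.
\end{equation}
By Lemma \ref{Lball}, $\|\rho\|_r\le C\ell^{-3+3/r}$ for $1\le r\le\infty$. Therefore
\begin{equation}\label{poinc}
I\le\|\rho\|_{3/2}\|\dot u\|_6^2\le C_1D,\qquad\|\rho\dot u\|_{12/7}\le\|\rho\|_6^{1/2}I^{1/2}\le CI^{1/2}.
\end{equation}
Lemma \ref{LH} and $\ell^3\le\jt$ give $\|N\|_2\le C$ and $\|N\|_4^4\le C\jt^{-3}$. So \eqref{ell1} implies
\begin{equation}\label{u4}
\|\nabla u\|_4^4+\|N\|_4^4\le C\kappa^4I^2+C\jt^{-3}.
\end{equation}

\emph{Step 1.} For a suitable constant $C_*$, the quantity
\[
\mathcal E=C_*+\int\Big(\frac12\mathbb A\nabla u+\mathbb S\Big):\nabla u
\]
is comparable to $1+\|\nabla u\|_2^2$. By \eqref{hoff} with $z=u$ and by \eqref{u4},
\[
\mathcal E'+\kappa I\le C\|\nabla u\|_2\big(\|\nabla u\|_4^2+\|N\|_4^2\big)\le C_2\,\mathcal E^{1/2}(\kappa^2I+1).
\]
As long as $C_2\kappa\mathcal E^{1/2}\le\frac12$ and $t\le1$, we have $\mathcal E'+\frac\kappa2I\le C\mathcal E$. Then $\mathcal E\le CM$, and so $\kappa\mathcal E^{1/2}\le C\eta$. For small $\eta_1$, a continuity argument gives
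\begin{equation}\label{first}
\int_0^{\min\{1,T\}}I\,dt\le C\kappa^{-1}M .
\end{equation}

\emph{Step 2.} Multiply \eqref{ddu} by $\dot u$ and integrate. By \eqref{Fbd} and \eqref{u4},
\[
\kappa I'+\bar\mu D\le C\|\mathbb F\|_2^2\le C_3\kappa^4I^2+C\jt^{-3}.
\]
With the weight $\phi=(t/\kappa)^{5/4}$, this becomes
\begin{equation}\label{second}
(\kappa\phi I)'+\bar\mu\phi D\le\Big(\frac{5\kappa}{4t}+C_3\kappa^4I\Big)\phi I+C\phi\jt^{-3}.
\end{equation}
Note that $\int_0^\infty\phi\jt^{-3}dt\le C\kappa^{-5/4}$, and that $\phi I\to0$ as $t\to0$ by Lemma \ref{Lloc}. We claim that
\begin{equation}\label{weighted}
\kappa\phi(t)I(t)+\int_0^t\phi D\,ds\le C\Theta\qquad(0\le t\le T).
\end{equation}

Let $\Lambda=\max\{1,5C_1/\bar\mu\}$. We may assume $\Lambda\kappa\le1$. For $t\le\Lambda\kappa$, the first term on the right of \eqref{second} is at most $CI+C_3\kappa^3I\cdot\kappa\phi I$. By \eqref{first} and \eqref{Theta}, $\int_0^t\kappa^3I\le C$. Gronwall's inequality and \eqref{first} then give \eqref{weighted} for these $t$.

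For $t\ge\Lambda\kappa$ we have $\frac{5\kappa}{4t}\le\frac{\bar\mu}{4C_1}$. As long as $C_3\kappa^4I\le\frac{\bar\mu}{4C_1}$, the first term on the right of \eqref{second} is at most $\frac{\bar\mu}2\phi D$ by \eqref{poinc}, and so \eqref{weighted} continues to hold. In turn, since $\phi\ge1$, \eqref{weighted} implies $\kappa^4I\le C\kappa^3\Theta\le C\eta^{7/4}$. For small $\eta_1$, a continuity argument proves \eqref{weighted} on $[0,T]$. The asserted bound on $I$ follows.

\emph{Step 3.} For $t\le\kappa$, the weight $\jt^\alpha\ell^{1/4}$ is bounded and $\|\rho\dot u\|_4\le CI^{1/8}D^{3/8}$. With all integrals taken over $(0,\min\{\kappa,T\})$,
\[
\int I^{1/8}D^{3/8}dt\le\Big(\int I\,dt\Big)^{\frac18}\Big(\int\phi D\,dt\Big)^{\frac38}\Big(\int\phi^{-3/4}dt\Big)^{\frac12}\le C(\kappa\Theta)^{1/2}.
\]
For $t\ge\kappa$ we use
\[
\jt^\alpha\ell^{1/4}\|\rho\dot u\|_4\le\jt^\alpha\ell^{1/4}\|\rho\|_{12}\|\dot u\|_6\le C\jt^\alpha\ell^{-5/2}D^{1/2}\le CD^{1/2}
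\]
and, when $T>\kappa$,
\[
\int_\kappa^TD^{1/2}dt\le\Big(\int_\kappa^T\phi D\,dt\Big)^{\frac12}\Big(\int_\kappa^\infty\phi^{-1}dt\Big)^{\frac12}\le C(\kappa\Theta)^{1/2}.
\]
The left side of \eqref{inertia} is thus at most $C(\kappa^3\Theta)^{1/2}\le C\eta^{7/8}$.
\end{proof}

\begin{lem}\label{Lclose}
We have $A_1(T)\le\eta^{1/2}$.
\end{lem}

\begin{proof}
Since $\cL\cN P=\nabla P$, the field $w\in D_0^1$ solves
\[
\cL w=\kappa\rho\dot u-(\nabla\times H)\times H .
\]
The right-hand side is supported in $B_{C\ell}$. By \eqref{ell2} and \eqref{Hbd},
\[
h\le C\kappa\ell^{1/4}\|\rho\dot u\|_4+C\eta\jt^{-1-2\alpha}.
\]
As $\alpha>0$, \eqref{inertia} gives $A_1(T)\le C\eta^{7/8}+C\eta$. This is at most $\eta^{1/2}$ for small $\eta_1$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Choose $\eta_0$ so that $\eta\le\eta_1$ in \eqref{small2}. Let $T^*$ be the maximal existence time of the solution given by Lemma \ref{Lloc}. The function $A_1$ is finite and continuous on $[0,T^*)$, and $A_1(0)=0$. By Proposition \ref{P}, $A_1(T)\le\eta^{1/2}$ for all $T<T^*$. So all the estimates of Section 3 hold on $[0,T^*)$. It remains to bound the higher norms on finite time intervals.

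\begin{lem}\label{Lhigh}
If $T^*<\infty$, then
\[
\sup_{T^*/2\le t<T^*}\Big(\|(\rho,P,H)\|_{H^2\cap W^{2,4}}+\|\nabla u\|_{H^1}+\|\rho^{1/2}\dot u\|_2\Big)<\infty .
\]
\end{lem}

\begin{proof}
We work on $[T^*/2,T^*)$, and here $C$ may depend on $T^*$, $\kappa$ and the solution. By Lemmas \ref{Lref}, \ref{LH} and \ref{Lin}, the functions $\rho,P,H$ are supported in a fixed ball, and
\[
\|(\rho,P,H)\|_{W^{1,4}}+\|\rho^{1/2}\dot u\|_2+\int_0^{T^*}\|\nabla u\|_\infty\,dt\le C .
\]
Thus $\cL u$ is bounded in $L^{6/5}\cap L^2$, so $\|\nabla u\|_{H^1}\le C$. By \eqref{Fbd},
\[
\|\mathbb F\|_2\le C,\qquad\|\mathbb F\|_4\le C(1+\|\nabla u\|_\infty).
\]
Inequality \eqref{hoff} with $z=\dot u$ now reads
\[
\ddt\int\Big(\frac12\mathbb A\nabla\dot u+\mathbb F\Big):\nabla\dot u+\kappa\int\rho|\ddot u|^2\le C(1+\|\nabla u\|_\infty)(1+\|\nabla\dot u\|_2^2).
\]
By Gronwall's inequality, $\|\nabla\dot u\|_2\le C$ and $\|\rho^{1/2}\ddot u\|_2$ is square integrable in time. In particular $\|\nabla^2u\|_4\le C\|\cL u\|_4\le C$. Applying \eqref{ell1} to \eqref{ddu}, we see that $\|\nabla\dot u\|_4$ is integrable in time. The same is then true of
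\[
\|\nabla(\rho\dot u)\|_4\le C(\|\dot u\|_\infty+\|\nabla\dot u\|_4)\le C(1+\|\nabla\dot u\|_4).
\]

Let $Z=\|(\rho,P,H)\|_{W^{2,4}}$. Lemma \ref{Lell} gives $\|\nabla^3u\|_4\le C\|\nabla(\rho\dot u)\|_4+CZ$. Differentiating the transport equations for $\rho,P,H$ twice, we get
\begin{align*}
Z'&\le C(\|\nabla u\|_\infty+\|\nabla^2u\|_4)Z+C\|\nabla^3u\|_4\\
&\le C(1+\|\nabla u\|_\infty)Z+C\|\nabla(\rho\dot u)\|_4 .
\end{align*}
So $Z\le C$. The $H^2$ bound follows because the supports are bounded.
\end{proof}

At each positive time, \eqref{comp} holds with $g$ equal to a fixed multiple of $\rho^{1/2}\dot u$. If $T^*$ were finite, Lemmas \ref{Lhigh} and \ref{Lloc} would continue the solution beyond $T^*$. Hence $T^*=\infty$. Uniqueness follows from Lemma \ref{Lloc}.

The bounds \eqref{res1} follow from \eqref{ball1}, \eqref{phi0} and Lemma \ref{LH}, after undoing the normalization of Section 2. Integrating \eqref{Heq} along the flow gives Cauchy's formula
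\begin{equation}\label{cauchy}
\tilde H(Y(y,t),t)=\frac{\nabla Y(y,t)H_0(y)}{\det\nabla Y(y,t)}\qquad(y\in U_2).
\end{equation}
Together with \eqref{int2}, it proves \eqref{res2}.

By \eqref{ball2}, \eqref{int2} and \eqref{int3}, the norms of $\partial_tY$ and $\partial_t\nabla Y$ in $L^\infty(U_2)$ are integrable over $(0,\infty)$. So $Y(\cdot,t)$ converges in $C^1(U_2)$ to a map $\Phi$. By \eqref{int1} and \eqref{int2}, $\Phi$ is a diffeomorphism onto its image. Next, \eqref{Heq} gives $\|\tilde H_t\|_4\le C(\|v\|_\infty+k)$, which is integrable in time. Thus $\tilde H(t)$ converges in $L^4$. Since it is bounded in $W^{1,4}$, it converges uniformly. Letting $t\to\infty$ in \eqref{cauchy} and in $\supp\tilde H(t)\subset Y(K,t)$, we obtain \eqref{res3}. \qed

\section{Proof of Theorem \ref{T2}}

Here $n,\varphi,v$ denote the quantities of Lemma \ref{Lball} for the solution of \eqref{limit}. In particular $v=\jt^{-1}\cN\varphi$.

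(a) The map $Y_\infty$ is continuous and $\partial\Omega$ is compact, so $\cG(\varrho)$ is open. Let $\mathcal M$ be the Hardy--Littlewood maximal operator and put $F=(\mathcal M|\nabla v|^4)^{1/4}$. Morrey's inequality on the ball $B(\xi,|\xi-\zeta|)$ gives
\begin{equation}\label{onesided}
|v(\xi,t)-v(\zeta,t)|\le CF(\xi,t)|\xi-\zeta|\qquad\text{for all }\xi\neq\zeta .
\end{equation}
The essential feature is that $F$ is evaluated at only one of the two points. By the maximal theorem, Lemma \ref{Lell} and \eqref{ball1},
\[
\|F\|_8\le C\|\nabla v\|_8\le C\jt^{-1}\|\varphi\|_8\le C\jt^{-1-\alpha/8}.
\]
Set $\Gamma(a)=\int_0^\infty F(Y_*(a,t),t)\,dt$. The map $Y_*(\cdot,t)$ carries the measure $\varrho\,da$ to $n\,d\xi$. Hence
\[
\int\varrho\,\Gamma\,da=\int_0^\infty\!\!\int nF\,d\xi\,dt\le\int_0^\infty\|n\|_{8/7}\|F\|_8\,dt<\infty .
\]
So $\Gamma(a)<\infty$ for almost every $a\in\Omega$. For such $a$, \eqref{ball2} and \eqref{onesided} give
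\[
|Y_*(a,t)-Y_*(b,t)|\ge e^{-C\Gamma(a)}|a-b|\qquad\text{for every }b\in\bar B_{R_0}\text{ and }t\ge0 .
\]
Taking $b\in\partial\Omega$ and letting $t\to\infty$, we conclude that $a\in\cG(\varrho)$.

(b) By uniqueness the solution of \eqref{limit} is radial. So $Y_*(\cdot,t)$ maps $B_{|y|}$ onto $B_{|Y_*(y,t)|}$. Conservation of mass and \eqref{ball1} give
\begin{equation}\label{radial}
\frac{4\pi}3|Y_\infty(y)|^3=\int_{B_{|y|}}\varrho\,dx .
\end{equation}
If $a\in\Omega$ and $b\in\partial\Omega$, then $|a|\ne|b|$, and the shell between these two radii has positive mass. Hence $Y_\infty(a)\ne Y_\infty(b)$.

(c) Put $\varrho_L=\chi+\theta^{-1}\varrho(L\,\cdot)$. For large $L$ we have $\{\varrho_L>0\}=B_1$. These profiles are uniformly bounded, have mass at least $\int\chi$, and converge to $\chi$ in $L^4$. We apply Lemma \ref{Lstab}, with reference profile $\chi$, to the solutions of \eqref{limit} with data $\varrho_L$. It shows that their limit maps converge uniformly on $\bar B_1$ to the limit map of $\chi$. By \eqref{radial}, the latter sends $\bar B_{1/2}$ and $\partial B_1$ to disjoint compact sets. Therefore $B_{1/2}\subset\cG(\varrho_L)$ for large $L$.

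Finally, the equation in \eqref{limit} is invariant under $\rho_*\mapsto\theta\rho_*(x/L,\theta^\gamma t)$. This transformation replaces $Y_\infty$ by $\theta^{1/3}L\,Y_\infty(\cdot/L)$. Since $\theta\varrho_L(\cdot/L)=\varrho+\theta\chi(\cdot/L)$, we get
\[
\cG\big(\varrho+\theta\chi(\cdot/L)\big)=L\,\cG(\varrho_L)\supset B_{L/2}.
\]
This completes the proof. \qed

\end{document}
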